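\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ep}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[ESCAPING GEODESICS AND UNBOUNDED CURVATURE]{ESCAPING GEODESICS OF RIEMANNIAN SURFACES WITH UNBOUNDED NEGATIVE CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that every noncompact Riemann surface, after removing a discrete set, carries two complete conformal metrics with curvature $K\le -c^2<0$ such that, from every point, almost all geodesics escape for one of them and almost none for the other. The quotient of the metrics can be arbitrarily close to $1$, and their curvatures can grow arbitrarily slowly. In particular, the theorems of Hopf--Tsuji and Fern\'andez--Meli\'an do not extend to surfaces with $K\le -c^2$.

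\noindent\textit{Key words and phrases:} Escaping geodesics; Brownian motion; unbounded curvature.
\end{abstract}

\section{Introduction.}

A theorem of Hopf and Tsuji says that, on a complete surface with curvature $K=-1$, geodesics and Brownian paths have the same fate. Almost every geodesic goes to infinity when Brownian motion is transient, and almost no geodesic does so when it is recurrent (see \cite{H}, \cite{T}, \cite{Su}).

\smallskip

A geodesic $\g$ of a complete surface \emph{escapes} if $d(\g(0),\g(t))\to\infty$ as $t\to+\infty$. Let $\Ep(p)$ be the set of unit vectors at $p$ whose geodesics escape. Fern\'andez and Meli\'an completed the theorem of Hopf and Tsuji to a trichotomy.

\begin{theorem}
\label{t:FM}
$($\cite[Theorem 1]{FM}$)$
Let $p$ be a point of a complete orientable noncompact surface $S$ with $K=-1$.

$(i)$ If the area of $S$ is finite, then $\Ep(p)$ is countable.

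$(ii)$ If $S$ is transient, then $\Ep(p)$ has full measure.

$(iii)$ If $S$ is recurrent and its area is infinite, then $\Ep(p)$ has zero length and Hausdorff dimension $1$.
\end{theorem}

The proof relies on cutting $S$ into standard pieces. Portilla, Rodr\'{\i}guez and Tour\'{\i}s showed that this can be done whatever the curvature is.

\begin{theorem}
\label{t:PRT}
$($\cite{PRT}$)$
A complete orientable Riemannian surface can be cut into generalized Y-pieces, generalized funnels and halfplanes, unless it is simply connected, doubly connected or a torus.
\end{theorem}

The application that they expected was an extension of Theorem \ref{t:FM} to all surfaces with $K\le -c^2<0$. Later work concerns mainly pinched curvature. In that setting, Meli\'an, Rodr\'{\i}guez and Tour\'{\i}s \cite{MRT} bounded from below the visual dimension of the set of escaping geodesics, and Mj and Yang \cite{MY} computed it for several classes of manifolds. The dichotomy of Hopf and Tsuji also has a version in which harmonic measure replaces length on the circle of directions \cite{K}. Without a lower bound on $K$, He, Wang and Yang \cite{HWY} have recently proved that the geodesic flow of a surface of finite area is ergodic, under regularity conditions on the curvature.

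\smallskip

In this paper we prove that the expected extension is false, and that no other conformal or bi-Lipschitz invariant can take the place of recurrence in it. Our main result is Theorem \ref{t:main} below. It starts from \emph{any} noncompact Riemann surface and removes a discrete set, which does not affect recurrence. On the resulting surface it gives two complete conformal metrics $g_0,g_1$ with $K\le -c^2$ such that:
\begin{itemize}
\item for every $p$, the set $\Ep(p)$ has zero length for $g_0$ and full measure for $g_1$;
\item the quotient $g_0/g_1$ is uniformly as close to $1$ as we wish, and tends to $1$ at infinity;
\item for both metrics, $|K|$ and $|\nabla K|$ grow more slowly than any prescribed function tending to infinity.
\end{itemize}

Thus the measure assertions in $(ii)$ and $(iii)$ can be exactly reversed, already for plane domains (Corollary \ref{c:plane}). Assertion $(i)$ fails too, for a simpler reason (Theorem \ref{t:finite}). The construction needs unbounded curvature, so it says nothing about the pinched case, and we do not study the assertion on Hausdorff dimension in $(iii)$.

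\smallskip

The proof has three ingredients. First, a metric with \emph{arbitrary} curvature can be turned into one with $K\le -c^2$ by opening many tiny cusps, while most geodesics hardly move (Lemma \ref{l:stable} and Proposition \ref{p:cusps}). Second, an arbitrarily small conformal change of a flat cylinder can make it an almost perfect mirror (Theorem \ref{t:mirror}). Third, a hyperbolic annulus with a dense ring of punctures can be arbitrarily long and still let through almost all the geodesics that enter it at its narrow end (Lemmas \ref{l:cross} and \ref{l:ring}). These annuli allow us to place the regions of large curvature as far away as we like.

\smallskip

Section 2 collects the definitions and the classical facts that we use. Section 3 contains the three ingredients, together with a zero--one law for $\Ep(p)$. The main results are proved in Section 4.

\smallskip

\noindent {\bf Notations.} We write $L$ for length, $\g_v$ for the geodesic with initial unit vector $v$, $\DD$ for the unit disk and $\TT=\RR/\ZZ$. The symbol $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

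\section{Background in Riemannian surfaces.}

All metrics are $C^\infty$. If $g=\lambda^2|dz|^2$, the curvature of $e^{2u}g$ is
\begin{equation}
\label{e:curv}
e^{-2u}\big(K-\lambda^{-2}\Delta u\big),
\end{equation}
where $K$ is the curvature of $g$ and $\Delta$ is the Euclidean Laplacian. Recurrence of Brownian motion depends only on the conformal structure. It is not altered by removing a closed discrete set, since such a set is polar.

\begin{definition}
Let $\alpha$ be a finite union of disjoint smooth simple closed curves. The \emph{flux} is the measure $d\mu=|\cos\theta|\,d\theta\,ds$ on the unit vectors based on $\alpha$, where $s$ is arclength and $\theta$ is the angle with the normal. The vectors pointing to one side of $\alpha$ have total flux $2L(\alpha)$.
\end{definition}

The next statement expresses the invariance of the Liouville measure $dA\,d\theta$ under the geodesic flow (see \cite{Sa}).

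\begin{theorem}
\label{t:flux}
$(1)$ A measurable map $v\mapsto\g_v'(t(v))$, from vectors transversal to a curve $\alpha$ to vectors transversal to a curve $\beta$, preserves flux if it is injective.

$(2)$ Let $\Omega$ be an open set with compact smooth boundary. For $v$ based on $\p\Omega$ and pointing into $\Omega$, let $t(v)\le\infty$ be the time at which $\g_v$ meets $\p\Omega$ again. Then, for $f\ge0$,
$$
\int\!\!\int_0^{t(v)} f(\g_v(t))\,dt\,d\mu(v)\le 2\pi\int_\Omega f\,dA .
$$

$(3)$ A measurable set of vectors transversal to $\alpha$ has zero flux if and only if the union of their orbits has zero Liouville measure.
\end{theorem}

The geodesics which are tangent somewhere to a given curve form a null set, and we discard them without further mention.

\begin{definition}
A \emph{block} is a complete bordered Riemannian surface $B$, possibly disconnected, whose border is compact and is divided into two families of closed curves, the \emph{entrance} and the \emph{exit}. A vector based on the entrance and pointing into $B$ \emph{crosses} $B$ if its geodesic next meets the border at the exit.

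The \emph{transmission} $T(B)$ is the flux of the vectors that cross $B$. The \emph{loss} is $\Lambda(B):=2L(\text{entrance})-T(B)$. We write $T(B,g)$ and $\Lambda(B,g)$ in order to specify the metric.
\end{definition}

We also need two facts on Riemann surfaces.

\begin{theorem}
\label{t:open}
Let $R$ be a noncompact Riemann surface.

$(1)$ $($\cite{GN}$)$ There is a holomorphic function $F:R\to\CC$ without critical points.

$(2)$ $($\cite[Chapter II]{AS}$)$ $R$ is exhausted by connected open sets $\Omega_0\Subset\Omega_1\Subset\cdots$, whose closures are compact bordered surfaces with analytic border, and such that $R\setminus\Omega_j$ has no compact component. We may take as $\Omega_0$ a coordinate disk.
\end{theorem}

\section{Technical results.}

\begin{lemma}
\label{l:blocks}
Let a complete surface $S$ be a locally finite union of blocks $B_0,B_1,\dots$ of finite area. Suppose that $B_0$ has no entrance, that the exit of $B_m$ is the entrance of $B_{m+1}$, and that the blocks have no other points in common.

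$(1)$ If $\liminf T(B_m)=0$, then the escaping vectors have zero Liouville measure.

$(2)$ If $\sum_{m\ge1}\Lambda(B_m)<2L(\p B_0)$, then they have positive Liouville measure.
\end{lemma}

\begin{proof}
$(1)$ Put $S_i:=B_0\cup\dots\cup B_i$. An escaping geodesic meets the compact set $\p S_i$ only up to a finite time. By Poincar\'e's recurrence theorem, almost no escaping geodesic ends up inside a set $S_i$, since its area is finite. Hence, by Theorem \ref{t:flux} $(3)$, it suffices to prove $\mu(E_i)=0$ for every $i$. Here $E_i$ is the set of vectors on $\p S_i$ whose geodesics never meet $\p S_i$ again and leave every $S_m$ for good.

For $m>i$, send $v\in E_i$ to the tangent vector of $\g_v$ at its last visit to the entrance of $B_m$. This map is injective, and its values cross $B_m$. Therefore $\mu(E_i)\le T(B_m)$ for all $m>i$.

$(2)$ Consider the vectors entering $B_1$ whose geodesics cross $B_1,\dots,B_{m-1}$ in succession, but then fail to cross $B_m$. They are mapped injectively to the entrance of $B_m$, so their flux is at most $\Lambda(B_m)$. Hence a set of vectors with positive flux crosses all the blocks in succession, and these vectors escape.
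\end{proof}

The following zero--one law lets us pass from Liouville measure to every point. Its proof adapts two classical arguments: Hopf's comparison of Riccati equations \cite{H}, in a form close to \cite{HWY}, and the use of density points at conical limit points (see \cite{Su}).

\begin{proposition}
\label{p:zeroone}
Let $S$ be a complete surface with $K\le-c^2<0$ and $|\nabla K|\le C_0(1+d(o,\cdot))$, for some $o\in S$ and some constant $C_0$. Then either $\Ep(p)$ has zero length for every $p$, or it has full measure for every $p$.
\end{proposition}

\begin{proof}
We may assume $c=1$. Let $X$ be the universal cover of $S$ and $O\subset X$ the set of lifts of $o$. For $p\in X$, let $\nu_p$ be the measure on the circle at infinity $\p X$ given by the angle at $p$. Asymptotic rays stay at bounded distance. So there is a Borel set $E\subset\p X$, invariant under deck transformations, such that a ray projects to an escaping geodesic if and only if it ends in $E$.

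Along the segment from $x$ to $y$, solve $j''+Kj=0$ with $j(0)=0$, $j'(0)=1$, and put $J(x,y):=j(d(x,y))$. Since Wronskians are constant, $J$ is symmetric. The function $a:=j'/j$ satisfies $a'+a^2+K=0$ and $a\ge1$.

Fix $r>0$; the constants below depend only on $r$ and $S$. The curvature is bounded at distance at most $3r+1$ from $O$. Hence $a(s)\le C$ whenever $s\ge1$ and the corresponding point is within $3r$ of $O$. We claim that
\begin{equation}
\label{e:dist}
J(x,q)\asymp J(x,q')\qquad\text{if }\ d(q,O)\le r,\quad d(q,q')\le r,\quad d(x,q)\ge r+1 .
\end{equation}
Let $\g,\tilde\g$ be the segments from $x$ to $q,q'$, and let $t\ge1$ be the smaller of their lengths. Comparison with the hyperbolic plane gives $d(\g(s),\tilde\g(s))\le Ce^{s-t}$ for $0\le s\le t$. Both points are within $t-s+C$ of $O$, so the curvatures at them satisfy
$$
|K-\tilde K|\le C(1+t-s)e^{s-t}.
$$
The difference $y:=a-\tilde a$ tends to $0$ as $s\to0$, and $y'+(a+\tilde a)y=\tilde K-K$. As $a+\tilde a\ge2$, we get
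$$
\Big|\log\frac{j(t)}{\tilde j(t)}\Big|\le\int_0^t|y|\,ds\le\frac12\int_0^t|K-\tilde K|\,ds\le C .
$$
What remains of the longer segment has length at most $r$, and the logarithmic derivative is bounded there. This proves \eqref{e:dist}.

Fix $p,q\in X$, and let $x$ run over a large circle centered at $p$. The directions $\theta_p,\theta_q$ of $x$, as seen from $p$ and $q$, satisfy
\begin{equation}
\label{e:angles}
\frac{d\theta_q}{d\theta_p}=\frac{J(p,x)}{J(q,x)}\cos\omega ,
\end{equation}
where $\omega$ is the angle at $x$ between $p$ and $q$. As the radius tends to infinity, $\omega\to0$ uniformly, and $\theta_p\mapsto\theta_q$ converges to the correspondence given by $\p X$. By \eqref{e:dist}, with $r$ large, this correspondence is bi-Lipschitz. So all the measures $\nu_p$ have the same null sets.

Now let $p,q\in O$ with $d(p,q)\ge r+1$. Let $I(q)\subset\p X$ be the interval of endpoints of the rays from $p$ which meet $\overline B(q,r)$. If $x$ is a distant point of such a ray and $q'$ is a point of the ray in the ball, the Wronskian at $q'$ gives
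$$
J(p,x)=(a_1+a_2)\,J(p,q')\,J(q',x),
$$
where $a_1,a_2\in[1,C]$ are the values at $q'$ of the functions $a$ starting from $p$ and from $x$. By \eqref{e:dist}, $J(p,x)\asymp J(p,q)J(q,x)$. Then \eqref{e:angles} yields
\begin{equation}
\label{e:shadow}
\nu_q\asymp J(p,q)\,\nu_p\qquad\text{on } I(q).
\end{equation}
A ray which avoids $\overline B(q,r)$ is seen from $q$ under an angle at most $4\arctan e^{-r}$. Hence $\nu_q(\p X\setminus I(q))\le 8e^{-r}$.

Suppose that $\nu_p(\p X\setminus E)>0$, and take a density point $\xi$ of $\p X\setminus E$ belonging to this set. For every large $r$ there are points $q_n\in O$, with $d(p,q_n)\to\infty$, such that $\xi\in I(q_n)$. These intervals shrink to $\xi$, so $\nu_p(E\cap I(q_n))/\nu_p(I(q_n))\to0$. By \eqref{e:shadow}, $\nu_{q_n}(E\cap I(q_n))\to0$. Since $\nu_{q_n}(E)=\nu_p(E)$, we obtain $\nu_p(E)\le8e^{-r}$ for all large $r$, that is, $\nu_p(E)=0$.
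\end{proof}

We turn now to the first ingredient.

\begin{definition}
Let $(N,g)$ be a compact bordered surface, and $P$ a finite subset of its interior. A metric $e^{2u}g$ on $N\setminus P$ is a \emph{$\delta$-perturbation} of $g$ if there is a finite union $D$ of disjoint smooth closed disks in the interior of $N$, with $P\subset\operatorname{int}D$, such that
$$
\max_{N\setminus\operatorname{int}D}|u|<\delta,\qquad \int_{N\setminus D}|\nabla u|\,dA<\delta,\qquad L(\p D)<\delta .
$$
All these quantities are computed with $g$.
\end{definition}

\begin{lemma}
\label{l:stable}
Let $(N,g)$ be a compact block and $\eta>0$. There is $\delta>0$ such that every complete $\delta$-perturbation of $g$ has the same transmission and the same loss as $g$, up to errors smaller than $\eta$.
\end{lemma}

\begin{proof}
Let $V_1$ (respectively, $V_2$) be the set of entering directions whose $g$-geodesics next meet the border transversally, at the exit (respectively, at the entrance). These sets are open. Their union has full flux, by Theorem \ref{t:flux} $(2)$ with $f=1$. Choose compact sets $W_i\subset V_i$ with $\mu((V_1\cup V_2)\setminus(W_1\cup W_2))<\eta/2$.

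By compactness and Gronwall's inequality, there is $\kappa>0$ with the following property. If a curve starts with direction $v\in W_1\cup W_2$ and has total absolute geodesic curvature at most $\kappa$, then it stays so close to $\g_v$ in the $C^1$ sense that it leaves $N$ through the same part of the border.

Let $g'=e^{2u}g$ be a $\delta$-perturbation. Its flux on the entrance is $\mu'=e^u\mu$. Follow the $g'$-geodesic with direction $v$ until it meets $\p N\cup D$, and let $\Theta(v)$ be its total absolute curvature with respect to $g$. The $g$-curvature of a $g'$-geodesic is at most $|\nabla u|$. So Theorem \ref{t:flux} $(2)$, applied to $g'$, gives
$$
\int\Theta\,d\mu'\le2\pi\int_{N\setminus D}|\nabla u|\,e^{-u}e^{2u}\,dA\le2\pi e^\delta\delta .
$$
Moreover, the directions which reach $D$ before $\p N$ have flux at most $2e^\delta\delta$, by Theorem \ref{t:flux} $(1)$. Hence, outside a set of flux $O(\delta)$, the directions in $W_1$ cross $N$ for $g'$ and those in $W_2$ do not. Since $e^{-\delta}\mu\le\mu'\le e^\delta\mu$, the lemma follows.
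\end{proof}

The next result replaces all the positive curvature by cusps. The idea of approximating a measure by point masses is familiar in potential theory, and the estimate for the sum of two metrics goes back to Grauert and Reckziegel \cite{GR}.

\begin{proposition}
\label{p:cusps}
Let $N$ be a compact bordered subsurface of a noncompact Riemann surface. Let $h_0,h_1$ be conformal metrics on $N$ which coincide and have curvature $-1$ near $\p N$, their curvature being arbitrary elsewhere. Given $\delta>0$, there are a finite set $P$ and complete conformal metrics $h_0',h_1'$ on $N\setminus P$ such that, for $i=0,1$:

$(1)$ $h_i'$ is a $\delta$-perturbation of $h_i$, with $h_i'\ge h_i$ everywhere and $h_i'=h_i$ near $\p N$. Its area exceeds that of $h_i$ by less than $\delta$.

$(2)$ The curvature of $h_i'$ is at most $-2/3$, and both it and its gradient are bounded.

$(3)$ $|\log(h_0'/h_1')|\le\max|\log(h_0/h_1)|$, and $h_0'/h_1'\to1$ at the points of $P$.
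\end{proposition}

\begin{proof}
Fix a smooth nonincreasing function $q$ with $q(r)=2-r$ for $r\le1$ and $q(r)=0$ for $r\ge3/2$. Define
$$
U(z):=\int_{|z|}^\infty\frac{q(r)}r\,dr\ge0,\qquad z\ne0 .
$$
Then $U=0$ for $|z|\ge3/2$, $|\nabla U|\le2/|z|$ and $\Delta U=-q'(|z|)/|z|\ge0$. For $0<|z|\le1$ we have $U(z)=U(1)-2\log|z|+|z|-1$, with $U(1)\le1$. Therefore
\begin{equation}
\label{e:U}
\Delta U=\frac1{|z|}\ge\frac12\,e^{U/2}\qquad\text{for }0<|z|\le1 .
\end{equation}

Take $F$ as in Theorem \ref{t:open}. In this proof, distances and Laplacians refer to the flat metric $|dF|^2$. Write $h_i=\lambda_i^2|dF|^2$, with curvature $K_i$, and fix $M$ such that
$$
\frac M{4\max\lambda_i^2}\ge1+\max|K_i|\qquad(i=0,1).
$$
Let $Z$ be a compact subset of the interior of $N$ outside which $K_0=K_1=-1$. For small $s>0$, let $P$ be the set of points $p$ within distance $s$ of $Z$ such that $F(p)\in s(\ZZ+i\ZZ)$. It has $O(s^{-2})$ points, at mutual distances at least $s$, and each point of $Z$ is within $s$ of $P$. Use the coordinate $z_p:=F-F(p)$ on the disk of radius $2s$ about $p$, and put
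$$
u:=Ms^2\sum_{p\in P}U(z_p/s),
$$
each term being zero outside its disk. Then $u\ge0$ and $\Delta u\ge0$ on $N\setminus P$, and $u=0$ near $\p N$. If $p$ is a nearest point of $P$ to a given point, then at that point
\begin{equation}
\label{e:u}
u\le Ms^2\big(U(z_p/s)+C\big),
\end{equation}
with an absolute constant $C$.

Within distance $s$ of $P$, \eqref{e:U} and \eqref{e:u} give $\Delta u\ge Me^{2u}/4$ for small $s$. By \eqref{e:curv}, the curvature of $e^{2u}h_i$ is at most $-1$ there. At the remaining points $K_i=-1$ and $u=O(s^2)$, so the curvature is at most $-e^{-2u}\le-2/3$.

Let $D$ be the union of the disks $\{|z_p|\le s^3\}$. Then $L(\p D)=O(s)$, and $u=O(s^2\log(1/s))$ outside $\operatorname{int}D$. Each term of $u$ contributes $O(s^3)$ to $\int|\nabla u|\,dA$, so this integral is $O(s)$. By \eqref{e:U} and \eqref{e:u}, also $\int(e^{2u}-1)\,dA=O(s^2)$. Fix $s$ so small that $e^{2u}h_0$ and $e^{2u}h_1$ satisfy $(1)$.

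It remains to make the metrics complete. Take smooth functions $\chi_p\ge0$, supported in $\{|z_p|<s^3\}$ and equal to $1$ near $p$. For small $b>0$ define
$$
h_i':=e^{2u}h_i+b^2\sum_{p\in P}\chi_p\,\frac{|dz_p|^2}{|z_p|^2\log^2|z_p|}\,.
$$
These metrics are complete, and they still satisfy $(1)$. If $\rho^2=\rho_1^2+\rho_2^2$ and $\Delta\log\rho_k\ge c_k\rho_k^2$ with $c_k>0$, then the convexity of $(x,y)\mapsto\log(e^x+e^y)$ gives
$$
\Delta\log\rho\ge\frac{c_1\rho_1^4+c_2\rho_2^4}{\rho^2}\ge\frac{c_1c_2}{c_1+c_2}\,\rho^2 .
$$
Taking $c_1=1$ and $c_2=b^{-2}$, we see that the curvature of $h_i'$ is at most $-1/(1+b^2)$ in a neighborhood of $P$ independent of $b$. On the rest of $D$, $h_i'\to e^{2u}h_i$ smoothly as $b\to0$. So the curvature is at most $-2/3$ everywhere if $b$ is small.

Finally, write $z_p=e^{-t+i\vartheta}$ near $p$. The added metric is $b^2t^{-2}(dt^2+d\vartheta^2)$. The quotient of $e^{2u}h_i$ by it equals $t^2e^{-(2-4Ms^2)t}$ times a function which is bounded, together with all its derivatives in $(t,\vartheta)$. Hence the curvature of $h_i'$ tends to $-b^{-2}$ at $p$, its gradient tends to $0$, and $h_0'/h_1'\to1$. The inequality in $(3)$ holds because we add the same term to both metrics.
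\end{proof}

The second ingredient concerns metrics $e^{2\phi}(dx^2+dy^2)$ on the cylinder $\RR\times\TT$, where $\phi$ has compact support. We describe a unit vector on the circle $\{x=0\}$ pointing to the right by $(y,q)\in\TT\times(-1,1)$, where $q$ is its vertical component. If $\phi=0$ on this circle, the flux is $dy\,dq$.

Suppose that $\psi$ is supported in $\{x>0\}$, and that the geodesic of $e^{2\psi}(dx^2+dy^2)$ with initial vector $(y,q)$ comes back to $\{x=0\}$. We denote by $(Y(y,q),Q(y,q))$ the \emph{opposite} of its tangent vector at the first return, and call $(Y,Q)$ the \emph{return map}. Devices which send rays back in the direction they came from are well known in billiards (see \cite{P}); we need one with small amplitude.

\begin{lemma}
\label{l:uturn}
Let $\e>0$ and $q_0\in(-1,1)$. There exist a smooth $\psi$ with compact support in $\{x>0\}$ and $|\psi|\le\e$, an open interval $I\ni q_0$, and an open set $W\subset\TT\times I$ on which the return map is smooth, such that $(y,q)\mapsto(q,Q(y,q))$ is a diffeomorphism from $W$ onto $I\times I$ and $\p Q/\p y$ is bounded.
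\end{lemma}

\begin{proof}
Draw a small embedded U-shaped arc $\sigma$ with its endpoints on $\{x=0\}$ and its interior in $\{x>0\}$. It should be straight near its endpoints, start with vertical component $q_0$, and finish with the opposite direction. Let $(t,n)$ be Fermi coordinates along $\sigma$, and $\kappa(t)$ its curvature, so that the flat metric is $(1-\kappa n)^2dt^2+dn^2$. Take a smooth $\beta(t)\ge0$, not identically zero, which vanishes near the endpoints. Take also a cutoff function $\chi$ equal to $1$ near $0$, and put
$$
\psi:=\chi(n/\rho)\Big(\kappa n+\tfrac12(\kappa^2+\beta)n^2\Big).
$$
For small $\rho>0$, this function is supported in $\{x>0\}$ and $|\psi|\le\e$. On $\sigma$ we have $\psi=0$, $\p_n\psi=\kappa$ and $\Delta\psi=\beta$. So $\sigma$ is a geodesic of the new metric, and the Gaussian curvature along it is $-\beta$.

Moving the initial point, with fixed direction, produces a Jacobi field whose normal part satisfies $j''=\beta j$, $j(0)\ne0$, $j'(0)=0$. Hence $j'\ne0$ at the final point, which means that $\p Q/\p y\ne0$. Since $Q=q_0$ for $\sigma$, the inverse function theorem gives the result.
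\end{proof}

\begin{theorem}
\label{t:mirror}
Let $B=[0,a]\times\RR/\ell\ZZ$ be a flat cylinder, with entrance $\{x=0\}$ and exit $\{x=a\}$. Given $\e,\eta>0$, there is a smooth $\phi$, with compact support in the interior of $B$, such that
$$
|\phi|\le\e\qquad\text{and}\qquad T\big(B,e^{2\phi}(dx^2+dy^2)\big)<\eta .
$$
\end{theorem}

\begin{proof}
By scaling, we may assume $\ell=1$. For $\phi$ with compact support in $\RR\times\TT$, let $T(\phi)$ be the transmission of any finite cylinder containing the support in its interior. For a positive integer $m$, the function $\phi(mx,my)$ has the same transmission, because it gives an $m$-fold cover scaled by $1/m$. So the width of the support is irrelevant, and we only have to prove that
$$
\tau:=\inf\{T(\phi):|\phi|\le\e\}=0 .
$$

Suppose that $\tau>0$. Cover $\{|q|\le1-\tau/4\}$ by finitely many intervals $I_1,\dots,I_n$ given by Lemma \ref{l:uturn}. Let $\kappa>0$ be such that $|\p Q/\p y|\le1/\kappa$ on each of the corresponding sets $W$.

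Take any $\phi$ with $|\phi|\le\e$, translated so that its support lies in $\{x<0\}$. Let $A\subset\TT\times(-1,1)$ be the set of vectors on $\{x=0\}$ whose geodesics come from $x=-\infty$ without having met this circle before. Its measure is $|A|=T(\phi)\ge\tau$. Hence one of our intervals, say $I$, satisfies $|A\cap(\TT\times I)|\ge\tau/(2n)$. Let $\psi$, $W$ and $Q$ be the objects associated with $I$, and put
$$
\psi_{m,t}(x,y):=\psi(mx,m(y-t)),\qquad t\in\TT .
$$
The supports of $\phi$ and $\psi_{m,t}$ are disjoint, so $|\phi+\psi_{m,t}|\le\e$.

Let $A_{m,t}$ be the set of vectors of $A$ which the return map of $\psi_{m,t}$ sends into $A$. Their geodesics go back to $x=-\infty$, by the definition of $A$ and the reversibility of geodesics. On the other hand, every transmitted geodesic first meets $\{x=0\}$ at a vector of $A$. Therefore
\begin{equation}
\label{e:drop}
\tau\le T(\phi+\psi_{m,t})\le T(\phi)-|A_{m,t}| .
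\end{equation}

Write $w=m(y-t)\in\TT$. If $(w,q)\in W$, the return map of $\psi_{m,t}$ sends $(y,q)$ to $(y+G(w,q)/m,\,Q(w,q))$, where $G$ is the total vertical displacement of the returning geodesic for $\psi$. Averaging in $t$,
$$
\int_\TT|A_{m,t}|\,dt\ge\int_W\int_\TT 1_A(y,q)\,1_A\Big(y+\frac{G(w,q)}m,\,Q(w,q)\Big)\,dy\,dw\,dq .
$$
Let $m\to\infty$. By continuity of translations in $L^1(\TT)$ and dominated convergence, the right-hand side tends to the same integral with $G=0$. Changing variables from $(w,q)$ to $(q,Q)$, this limit is at least
$$
\kappa\int_\TT\Big(\int_I1_A(y,q)\,dq\Big)^2dy\ \ge\ \kappa\,|A\cap(\TT\times I)|^2\ \ge\ \frac{\kappa\tau^2}{4n^2}\,.
$$
By \eqref{e:drop}, $T(\phi)\ge\tau+\kappa\tau^2/(4n^2)$. As $\kappa$ and $n$ do not depend on $\phi$, this contradicts the definition of $\tau$.
\end{proof}

The third ingredient lives in constant curvature. An annulus has \emph{modulus} $m$ if it is conformally equivalent to $(0,m)\times\TT$. The next lemma is a quantitative instance of the classical link between hyperbolic geodesics and harmonic functions.

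\begin{lemma}
\label{l:cross}
Let $A$ be an annulus of finite modulus $m$. Let $C\subset A$ be a compact annulus bounded by two smooth noncontractible curves $\alpha$ (the entrance) and $\beta$ (the exit), and let $P$ be a finite subset of its interior. For the complete hyperbolic metric of $A\setminus P$, we have $T(C\setminus P)\ge2\pi/m$.
\end{lemma}

\begin{proof}
Let $w$ be the harmonic function on $A$ which tends to $0$ at the end on the side of $\alpha$, and to $1$ at the other end. The limit set of a finitely generated Fuchsian group of the second kind has zero length. So, from any point of $A\setminus P$, almost every geodesic goes out through one of the two funnels.

Let $E$ be the set of unit vectors along whose geodesics $w\to1$. Poisson's formula in the universal cover, and its derivative, give
$$
w(z)=\frac1{2\pi}\int1_E(v)\,d\theta,\qquad\nabla w(z)=\frac1{2\pi}\int1_E(v)\,v\,d\theta ,
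$$
where $v$ runs over the unit circle at $z$. Let $E^+$ and $E^-$ be the sets of vectors of $E$ based on $\alpha$ which point into and out of $C$, respectively. With the normal pointing into $C$,
$$
\mu(E^+)-\mu(E^-)=2\pi\int_\alpha\frac{\p w}{\p n}\,ds=\frac{2\pi}m\,.
$$
A vector of $E^+$ which does not cross $C\setminus P$ must return to $\alpha$. The first return maps these vectors injectively into $E^-$. Hence $T(C\setminus P)\ge\mu(E^+)-\mu(E^-)$.
\end{proof}

The last lemma is a case of Hejhal's convergence theorem \cite{He}; we give its short proof.

\begin{lemma}
\label{l:ring}
Let $\Gamma$ be a smooth noncontractible simple closed curve in an annulus $A$ of finite modulus. Let $P_1\subset P_2\subset\cdots$ be finite subsets of $\Gamma$ with dense union. Then the hyperbolic metrics of $A\setminus P_n$ increase to the hyperbolic metrics of the two components of $A\setminus\Gamma$, and they converge smoothly on compact subsets of $A\setminus\Gamma$.
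\end{lemma}

\begin{proof}
By Schwarz's lemma, the densities satisfy $\lambda_n\le\lambda_{n+1}\le\lambda_\infty$, where $\lambda_\infty$ corresponds to $A\setminus\Gamma$. Fix $z\notin\Gamma$ and universal coverings $f_n:\DD\to A\setminus P_n$ with $f_n(0)=z$. Then $\lambda_n(z)|f_n'(0)|=2$, so a subsequence converges to a nonconstant map $f:\DD\to A$. By Hurwitz's theorem $f$ omits every $P_n$. Its image is open, so it omits $\Gamma$. Thus $\lambda_\infty(z)|f'(0)|\le2$, and $\lambda_n(z)\to\lambda_\infty(z)$. Interior estimates for $\Delta\log\lambda_n=\lambda_n^2$ give smooth convergence.
\end{proof}

\section{The main results.}

\begin{theorem}
\label{t:main}
Let $R$ be a noncompact Riemann surface, let $c,\e>0$, and let $k:[0,\infty)\to[0,\infty)$ be any function with $k(t)\to\infty$ as $t\to\infty$. There exist a closed discrete set $P\subset R$, a point $o\in S:=R\setminus P$, and two complete conformal metrics $g_0,g_1$ on $S$ with the following properties.

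$(1)$ Each of them has curvature $K\le-c^2$, and satisfies $|K|+|\nabla K|\le k(d(o,\cdot))$ outside a compact subset of $S$.

$(2)$ $(1+\e)^{-1}g_1\le g_0\le(1+\e)g_1$, and $g_0/g_1\to1$ at infinity in $S$.

$(3)$ For every $p\in S$, the set $\Ep(p)$ has zero length for $g_0$ and full measure for $g_1$.
\end{theorem}

\begin{remark}
A funnel or a halfplane would produce an open set of escaping directions. So $(S,g_0)$ is a union of generalized Y-pieces, by Theorem \ref{t:PRT}. When we pass to $g_1$, the length of every free homotopy class changes by a factor at most $\sqrt{1+\e}$. Thus the measure of $\Ep(p)$ cannot be read from approximate lengths in such a decomposition.
\end{remark}

\begin{proof}
Since $k$ is arbitrary, scaling reduces us to the case $c^2=1/2$. Decreasing $k$, we may assume that it is nondecreasing and that $k(t)\le t$. We shall divide $R$ into alternating blocks $N_0,C_0,N_1,C_1,\dots$, called necks and chambers. The two metrics will differ only on the necks.

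\smallskip

\emph{Step 1. The necks and the chambers.}
Take an exhaustion as in Theorem \ref{t:open}, with $\Omega_0=\{|z|<1\}$, and put $\Gamma_j:=\p\Omega_j$. Define $x_0:=\log|z|$ and $H_0:=0$. For $j\ge1$, let $x_j$ be the harmonic function on $\overline\Omega_j\setminus\Omega_{j-1}$ with boundary values $0$ on $\Gamma_{j-1}$ and $H_j>4\pi$ on $\Gamma_j$. The constants $H_j$ are chosen below.

Each component of this region meets both $\Gamma_{j-1}$ and $\Gamma_j$, so $x_j$ has finitely many critical points, none of them on the border. Away from these points, $x_j+iy_j$ is a local coordinate, where $y_j$ is a conjugate function. It defines a flat metric
$$
\sigma_j:=dx_j^2+dy_j^2 .
$$

Suppose that $H_j$ has been chosen, and let $L_j$ be the $\sigma_j$-length of $\Gamma_j$. By reflection, $x_j$ extends across $\Gamma_j$. Take $\eta_j>0$ with $\eta_jL_j\le2^{-j}$, so small that the neighborhood $\{H_j-\pi<x_j<H_j+\eta_j\}$ of $\Gamma_j$ is a disjoint union of flat cylinders. The function $x_{j+1}$ is $H_{j+1}$ times a fixed function. So we can take $H_{j+1}$ so large that $\{0\le x_{j+1}<\pi\}$ lies in this neighborhood, and that $x_{j+1}$ has no critical values in $[0,2\pi]\cup[H_{j+1}-2\pi,H_{j+1}]$.

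Put
$$
A_j:=\{H_j-\pi<x_j\le H_j\}\cup\{0\le x_{j+1}<\pi\}.
$$
This set is a union of annuli, one around each component of $\Gamma_j$. If that component has $\sigma_j$-length $\ell$, the monotonicity of the modulus gives, for the corresponding annulus,
\begin{equation}
\label{e:mod}
m\le(\pi+\eta_j)/\ell .
\end{equation}
The hyperbolic metrics of $A_j\setminus\Gamma_j$, on the two sides of $\Gamma_j$, are
\begin{equation}
\label{e:funnel}
\frac{\sigma_j}{\sin^2(H_j-x_j)}\qquad\text{and}\qquad\frac{\sigma_{j+1}}{\sin^2x_{j+1}}\,.
\end{equation}

Let $\alpha_j:=\{x_j=\pi/2\}$ for $j\ge1$, and $\beta_j:=\{x_j=H_j-\pi/2\}$ for $j\ge0$. The neck $N_j$ is the region with entrance $\alpha_j$ and exit $\beta_j$, except that $N_0$ is the disk bounded by $\beta_0$. The chamber $C_j\subset A_j$ is the region with entrance $\beta_j$ and exit $\alpha_{j+1}$.

\smallskip

\emph{Step 2. The metrics on the necks.}
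Fix $j\ge1$. Take a smooth function $\rho(x)\ge1$ on $[\pi/2,H_j-\pi/2]$, equal to $1$ on $[\pi,H_j-\pi]$, such that $\rho(x_j)^2\sigma_j$ agrees with the metrics \eqref{e:funnel} near $\p N_j$. Change this metric inside small disks about the critical points of $x_j$, so as to obtain a smooth conformal metric $h_{j,1}$ on $N_j$.

Let $\theta$ be the angle between a geodesic and $\nabla x_j$. Outside the disks the metric does not depend on $y_j$, so $\rho\sin\theta$ is constant along the geodesic. For an entering vector this constant has absolute value less than $1$, since $\rho=1$ on $\alpha_j$. As $\rho\ge1$, the function $x_j$ increases at a rate bounded below, until the geodesic reaches $\beta_j$ or one of the disks. Thus the loss is at most twice the total perimeter of the disks. Taking them small enough,
$$
\Lambda(N_j,h_{j,1})<2^{-j-1}.
$$

The region $B:=\{\pi\le x_j\le2\pi\}$ is a finite union of flat cylinders. Theorem \ref{t:mirror} gives a function $\phi_j$, supported in its interior, with $|2\phi_j|\le2^{-j}\log(1+\e)$, such that $T(B,h_{j,0})<2^{-j-1}$ for $h_{j,0}:=e^{2\phi_j}h_{j,1}$. Send each vector crossing $N_j$ to the first vector of its orbit which crosses $B$. This map is injective, so
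$$
T(N_j,h_{j,0})<2^{-j-1}.
$$

By Lemma \ref{l:stable}, there is $\delta_j>0$ such that
\begin{equation}
\label{e:necks}
T(N_j,g_0)<2^{-j}\qquad\text{and}\qquad\Lambda(N_j,g_1)<2^{-j}
\end{equation}
whenever $g_i$ is a complete $\delta_j$-perturbation of $h_{j,i}$, for $i=0,1$.

On $N_0$, let $h_{0,0}=h_{0,1}$ be any conformal metric which agrees with \eqref{e:funnel} near $\beta_0$, and put $\delta_0:=1$. For each $j\ge0$, apply Proposition \ref{p:cusps} to $h_{j,0}$, $h_{j,1}$ and $\delta_j$. We obtain metrics $h_{j,0}',h_{j,1}'$ on $N_j$ minus a finite set. Choose $b_j>1$ strictly larger than the supremum of $|K|+|\nabla K|$ for both of them.

\smallskip

\emph{Step 3. The metrics on the chambers.}
Fix $j\ge0$, and take increasing finite sets $P_{j,n}\subset\Gamma_j$ with dense union. Give $C_j\setminus P_{j,n}$ the hyperbolic metric of $A_j\setminus P_{j,n}$. By Lemma \ref{l:ring}, as $n\to\infty$ this metric increases smoothly to \eqref{e:funnel} on compact subsets of $A_j\setminus\Gamma_j$.

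The metrics of the necks $N_j$ and $N_{j+1}$ are equal to \eqref{e:funnel} on fixed collars of $\beta_j$ and $\alpha_{j+1}$. On these collars, join them to the metric of the chamber by interpolating the densities with fixed cutoff functions. The resulting change in the necks tends to zero in $C^\infty$ as $n\to\infty$. Moreover, the distance $w_j$ between the entrance and the exit of $C_j$ tends to infinity, because the metrics \eqref{e:funnel} are complete at $\Gamma_j$.

The numbers $\delta_j$ and $b_j$ have all been fixed already. Therefore we can choose $n=n_j$ so large, for each $j$, that the following conditions hold.

$(a)$ The modified metrics on $N_j$ are still $\delta_j$-perturbations of $h_{j,0}$ and $h_{j,1}$. They satisfy $K\le-1/2$ and $|K|+|\nabla K|\le b_j$.

$(b)$ $w_j\ge1$ and $k(w_j)\ge b_{j+1}$.

$(c)$ $L(\beta_0)\ge\pi$. (Its length for the metric \eqref{e:funnel} is $2\pi$.)

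Let $P$ be the set of all the punctures of the necks and the chambers. It is closed and discrete in $R$, and we have defined two smooth conformal metrics $g_0,g_1$ on $S=R\setminus P$. From now on, the blocks are taken without their punctures.

Consider a component of $C_j$, with $\ell$ as in \eqref{e:mod}. Its entrance has length $\ell$ for the metric \eqref{e:funnel}, and so it has length at most $\ell$ now. By Lemma \ref{l:cross}, its loss is at most
$$
2\ell-\frac{2\pi\ell}{\pi+\eta_j}\le\ell\,\eta_j .
$$
Adding over the components, for both metrics,
\begin{equation}
\label{e:chambers}
\Lambda(C_j)\le L_j\eta_j\le2^{-j}.
\end{equation}

\smallskip

\emph{Step 4. Conclusion.}
Each block is complete and has finite area, and $w_j\ge1$ for all $j$. Hence $g_0$ and $g_1$ are complete.

Take $o\in N_0$. Every path from $o$ to $N_{j+1}$ traverses $C_j$. So, by $(a)$ and $(b)$, on $N_{j+1}$ we have
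$$
|K|+|\nabla K|\le b_{j+1}\le k(w_j)\le k(d(o,\cdot)).
$$
On $N_0$ and on the chambers, $|K|+|\nabla K|\le b_0$, and $k(d(o,\cdot))\ge b_0$ outside a compact set. This proves $(1)$. Property $(2)$ follows from the bound on $\phi_j$ and Proposition \ref{p:cusps} $(3)$, since $g_0=g_1$ on the chambers and on the collars.

For $g_0$, \eqref{e:necks} and Lemma \ref{l:blocks} $(1)$ show that the escaping vectors have zero Liouville measure. For $g_1$, \eqref{e:necks}, \eqref{e:chambers} and $(c)$ give
$$
\sum_{j\ge0}\Lambda(C_j)+\sum_{j\ge1}\Lambda(N_j)\le3<2\pi\le2L(\beta_0).
$$
So the escaping vectors have positive Liouville measure, by Lemma \ref{l:blocks} $(2)$. Since $k(t)\le t$, both metrics satisfy the hypotheses of Proposition \ref{p:zeroone}. That proposition and Fubini's theorem give $(3)$.
\end{proof}

The surface $S$ is recurrent if and only if $R$ is. Its area for $g_1$ is infinite, by Poincar\'e's recurrence theorem. Taking $R=\DD$ with $g_0$, and $R=\CC$ with $g_1$, we obtain the following result.

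\begin{corollary}
\label{c:plane}
Among the plane domains with a complete conformal metric of curvature $K\le-c^2$, there are:

$(1)$ a transient one, such that $\Ep(p)$ has zero length for every $p$;

$(2)$ a recurrent one with infinite area, such that $\Ep(p)$ has full measure for every $p$.

In both cases $|K|$ and $|\nabla K|$ can be made to grow arbitrarily slowly.
\end{corollary}

Surfaces with finite area, infinite topological type and unbounded negative curvature already appear in \cite{E}. Proposition \ref{p:cusps} gives a quick example with uncountably many ends, and therefore a counterexample to the remaining case of the trichotomy.

\begin{theorem}
\label{t:finite}
There is a complete orientable surface with $K\le-c^2$ and finite area such that $\Ep(p)$ is uncountable for every $p$.
\end{theorem}

\begin{proof}
Cut the complement $R$ of a Cantor set in the sphere into topological Y-pieces, along a sequence of disjoint curves. Give a collar of the $n$-th curve the metric $dr^2+4^{-n}\cosh^2r\,d\theta^2$, for $|r|\le1$, and extend these metrics to a smooth metric on $R$ with finite area. It is complete, because a divergent path traverses infinitely many collars.

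Apply Proposition \ref{p:cusps} to each Y-piece, with $h_0=h_1$ and with summable values of $\delta$, and then rescale. The result is complete, has finite area and satisfies $K\le-c^2$. It has uncountably many ends. From each point there is a minimizing ray to each end, and these rays are different and escape.
\end{proof}

Finally, if no sign is imposed on the curvature, no punctures are needed to stop the geodesics. The following result applies, for instance, to the Euclidean and the hyperbolic planes.

\begin{theorem}
\label{t:arbitrary}
Let $(S,g)$ be any complete orientable noncompact Riemannian surface, and let $\e:S\to(0,1]$ be continuous. There is a smooth function $\phi$ with $|\phi|<\e$ such that the escaping vectors of $e^{2\phi}g$ have zero Liouville measure.
\end{theorem}

\begin{proof}
Take an exhaustion as in Theorem \ref{t:open}. Approximate the arclength parametrization of each component of $\p\Omega_j$, in the $C^1$ sense, by an analytic parametrization. This extends to a conformal map from a thin flat cylinder onto a neighborhood of the curve. In these coordinates $g=e^{2w}(dx^2+dy^2)$, and we can arrange that $|w|<\e/2$ and that the neighborhoods are pairwise disjoint.

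Multiplying $g$ by $e^{-2\chi w}$, for a cutoff function $0\le\chi\le1$, we make it flat on a thinner cylinder. By Theorem \ref{t:mirror}, a further conformal factor, with exponent as small as we like, makes the total transmission of the cylinders around $\p\Omega_j$ less than $2^{-j}$. The new metric is complete, and Lemma \ref{l:blocks} $(1)$ applies.
\end{proof}

\end{document}
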